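# Carlson's connectedness theorem for finite tensor categories: a converse, a version without finite generation, and small quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergh, Plavnik and Witherspoon proved that an indecomposable object of a finite tensor category has connected support variety, assuming finite generation of cohomology. We prove the converse: every nonempty connected variety is the support of an indecomposable object. For a finer support, we prove both directions with no finiteness hypothesis. For small quantum groups of every Dynkin type at roots of unity of large order, we obtain the sharpest form of the theorem by proving the tensor product property and classifying the thick tensor ideals.

## 1. Introduction

Let $\mathcal C$ be a finite tensor category over an algebraically closed field $k$. Let $R$ be the even part of $H^*(\mathcal C)=\operatorname{Ext}^*(\mathbf 1,\mathbf 1)$, or the whole ring in characteristic two. The support variety $V(X)\subseteq\operatorname{Proj}R$ is the zero set of the annihilator of $\operatorname{Ext}^*(X,X)$.

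Condition **Fg** says that $H^*(\mathcal C)$ is finitely generated and that every $\operatorname{Ext}^*(X,X)$ is a finite module over it. Whether Fg always holds is an open conjecture of Etingof and Ostrik; see [Be].

### Previous results

* Assuming Fg, Bergh, Plavnik and Witherspoon [BPW, Theorem 6.3] extended Carlson's theorem [Ca]: a partition of $V(X)$ into two closed sets comes from a direct sum decomposition of $X$. They also realized every closed set as a support, but with no control of indecomposability.
* Without Fg, Nakano, Vashaw and Yakimov [NVY, Theorem C] proved connectedness for the Balmer support, which is defined by two-sided ideals. Their cohomological version needs a finite generation hypothesis and a weak tensor product property.
* Hida [Hi] treated the realization of connected varieties by indecomposable modules for blocks of finite groups. I know of no such result for general finite tensor categories.
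* The *tensor product property* $V(X\otimes Y)=V(X)\cap V(Y)$ is proved in [BPW, Theorem 5.2] when $X$ is a Carlson object $L_\zeta$. That paper leaves it open for braided categories.
* For the small quantum group $u_q(\mathfrak g)$, Negron and Pevtsova [NP2] expect the Balmer spectrum to be the projectivized nilpotent cone $\mathbb P(\mathcal N)$. They proved this for $\mathfrak{sl}_2$. In type $A$ they showed that the projectivized Springer resolution surjects onto the spectrum. Lusztig's big quantum group is treated in [BKN].

### New results

**Theorem A.** *For every finite tensor category $\mathcal C$ there are a canonical spectral space $\mathcal X$ and closed subsets $\sigma(X)\subseteq\mathcal X$, for $X\in\mathcal C$, with the following properties.*

1. *$\sigma(X)=\emptyset$ if and only if $X$ is projective. The objects supported in a given closed set form a thick right ideal of the stable category.*
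2. *If $\sigma(X)=Z_1\sqcup Z_2$ with $Z_i$ closed, then $X\cong X_1\oplus X_2$ with $\sigma(X_i)=Z_i$.*
3. *A closed set with quasi-compact complement is the support of an indecomposable nonprojective object if and only if it is nonempty and connected.*
4. *There is a continuous map from $\mathcal X$ to the Balmer spectrum that carries each $\sigma(X)$ onto the Balmer support of $X$. It is a homeomorphism if $\mathcal C$ is braided.*
5. *Under Fg, there is a continuous map $\mathcal X\to\operatorname{Proj}R$ that carries each $\sigma(X)$ onto $V(X)$.*

Thus Theorem A implies the theorem of [BPW] and, for finite tensor categories, that of [NVY].

**Theorem B.** *Assume only that the ring $H^*(\mathcal C)$ is finitely generated. Every nonempty connected closed set $W\subseteq\operatorname{Proj}R$ is the variety of an indecomposable object. If $W$ is cut out by non-nilpotent homogeneous elements $\zeta_1,\dots,\zeta_m$, then for all large $n$ such an object occurs as a summand of $L_{\zeta_1^n}\otimes\cdots\otimes L_{\zeta_m^n}$.*

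*In particular, under Fg the varieties of indecomposable nonprojective objects are exactly the nonempty connected closed sets.*

**Theorem C.**

1. *Let $\mathcal C$ be braided and satisfy Fg, with $\operatorname{char}k=0$. The tensor product property holds for all $Y$ whenever $X$ lies in the thick subcategory of $D^b(\mathcal C)$ generated by $\mathbf 1$.*
2. *For each simple complex Lie algebra $\mathfrak g$ there is an integer $\ell_0$ with the following property. Let $q$ have odd order $\ell\ge\ell_0$, prime to the determinant of the Cartan matrix, and to $3$ in type $G_2$. Then, for finite-dimensional $u_q(\mathfrak g)$-modules:*
   * *$V(X\otimes Y)=V(X)\cap V(Y)$ for all $X,Y$;*
   * *thick tensor ideals of the stable category correspond bijectively to specialization-closed subsets of $\mathbb P(\mathcal N)$, and the Balmer spectrum is $\mathbb P(\mathcal N)$;*
   * *a nonprojective $X$ generates the same thick tensor ideal as some indecomposable module if and only if $V(X)$ is connected.*

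I do not prove that $V(X)$ itself is connected without Fg, and I do not settle the tensor product property for all braided categories. The bound $\ell_0$ is not made explicit.

The tower in §2 is a form of Rickard's construction of idempotent modules [Ri]. The proof of A(2) follows the pattern of [Ba], and the lattice in §3 is in the spirit of Krause's central support [Kr]. The use of centrally generated ideals, and of a smooth deformation of the Hopf algebra, is inspired by [NP1].

## 2. Indecomposable generators of ideals

Let $\mathcal T$ be the stable category of $\mathcal C$. It is a Hom-finite Krull–Schmidt triangulated category. It is rigid monoidal, and $\otimes$ is exact in each variable. Its indecomposable objects are the indecomposable nonprojective objects of $\mathcal C$.

*Ideal* will mean thick right ideal of $\mathcal T$. The ideal $\langle X\rangle$ generated by $X$ is the thick subcategory generated by all $X\otimes Y$.

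If there are no nonzero morphisms in either direction between ideals $I_1$ and $I_2$, the direct sums of their objects form an ideal $I_1\oplus I_2$. Consequently, if $\langle X\rangle=I_1\oplus I_2$, then $I_j$ is generated by the component of $X$ in $I_j$. Call a nonzero ideal *connected* if it is not such a sum of two nonzero ideals.

A morphism $c:E\to\mathbf 1$ *covers* $A$ if $c\otimes A:E\otimes A\to A$ has a section $s$. In that case:

* $A\in\langle E\rangle$, and $c$ covers every $A\otimes Y$;
* every $c':E'\to\mathbf 1$ through which $c$ factors also covers $A$;
* every $f:A\to B$ factors through $c\otimes B$, because $f=(c\otimes B)(E\otimes f)s$.

Write $X^\vee$ for the dual with evaluation $\mathrm{ev}:X\otimes X^\vee\to\mathbf 1$. By the triangle identity, $\mathrm{ev}$ covers $X$.

**Lemma 2.1.** *Let $\Theta:\mathcal C\to\mathcal T$ be a functor and $\eta_Y:Y\to\Theta(Y)$ a natural transformation, with $\eta_{\mathbf 1}$ a split monomorphism. Then $X\in\langle\Theta(X\otimes X^\vee)\rangle$ for all $X$.*

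*Proof.* If $r\eta_{\mathbf 1}=\mathrm{id}$, then $\mathrm{ev}=r\circ\Theta(\mathrm{ev})\circ\eta_{X\otimes X^\vee}$. So $r\circ\Theta(\mathrm{ev})$ covers $X$. ∎

**Lemma 2.2.** *Let $\xi:\mathbf 1\to J$ be the cone of $\mathrm{ev}:X\otimes X^\vee\to\mathbf 1$. There is a sequence $E_1\to E_2\to\cdots$ in $\langle X\rangle$, with compatible maps $c_n:E_n\to\mathbf 1$, such that*
$$\varinjlim_n\operatorname{Hom}(A,E_n\otimes B)\xrightarrow{\ \sim\ }\operatorname{Hom}(A,B)\qquad(A\in\langle X\rangle,\ B\in\mathcal T).$$
*The object $E_n$ is an iterated extension of the objects $X\otimes X^\vee\otimes J^{\otimes i}$, $0\le i<n$.*

*Proof.* Let $E_n$ be the fibre of $\xi^{\otimes n}:\mathbf 1\to J^{\otimes n}$. The octahedral axiom for $\xi^{\otimes(n+1)}=(\xi\otimes J^{\otimes n})\circ\xi^{\otimes n}$ gives a map $E_n\to E_{n+1}$ over $\mathbf 1$ with cone $X\otimes X^\vee\otimes J^{\otimes n}$.

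Any map $X\otimes Y\to J^{\otimes n}\otimes B$ factors through $\mathrm{ev}\otimes J^{\otimes n}\otimes B$, so it is killed by $\xi\otimes J^{\otimes n}\otimes B$. Hence $\varinjlim\operatorname{Hom}(A,J^{\otimes n}\otimes B)=0$ for $A=X\otimes Y$, and therefore for all $A\in\langle X\rangle$. Now take the colimit of the long exact sequences. ∎

**Proposition 2.3.** *If $I=\langle X\rangle$ is connected, then $I$ is generated by an indecomposable object. More precisely, there is $A_0\in I$ such that, for every cover $c':E'\to\mathbf 1$ of $A_0$ with $E'\in I$, some indecomposable summand of $E'$ generates $I$.*

*Proof.* For $A\in I$, let $s_A\in\varinjlim\operatorname{Hom}(A,E_n\otimes A)$ correspond to $\mathrm{id}_A$ under Lemma 2.2. The injectivity in that lemma gives $s_{A\otimes Y}=s_A\otimes Y$, and $s_Bf=(E_n\otimes f)s_A$ in the colimit for $f:A\to B$ in $I$.

For $w=(w_n)\in\varprojlim\operatorname{Hom}(E_n,\mathbf 1)$, put
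$$\theta^w_A=(w_n\otimes A)s_A\in\operatorname{End}(A),\qquad n\gg0 .$$
Then $\theta^w$ is a natural endomorphism of the identity functor of $I$, and $\theta^w_{A\otimes Y}=\theta^w_A\otimes Y$.

Let $I_0$ and $I_1$ consist of the objects of $I$ on which $\theta^w$ is nilpotent and invertible, respectively. Every indecomposable object of $I$ lies in one of them. By naturality there are no nonzero maps between them. Both are closed under $-\otimes Y$, hence under shifts. Each is the orthogonal of the other in $I$, so both are thick. Thus $I=I_0\oplus I_1$. Since $I$ is connected,
$$\text{each }\theta^w_X\text{ is nilpotent or invertible.}\tag{2.1}$$

Represent $s_X$ by a map $s:X\to E_n\otimes X$. The spaces $\operatorname{Hom}(E_j,\mathbf 1)$ are finite-dimensional, so their inverse system is Mittag-Leffler. Choose $m\ge n$ such that $\operatorname{Hom}(E_m,\mathbf 1)$ and the inverse limit have the same image in $\operatorname{Hom}(E_n,\mathbf 1)$. Let $t:E_n\to E_m$ be the transition map, and put $A_0=E_m$.

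If $c'$ covers $E_m$, then $c_m=c'g$ for some $g$. Write $E'=\bigoplus E'_i$ with $E'_i$ indecomposable, and let $\pi_i$ be the corresponding idempotents. By the choice of $m$, the map $c'\pi_i g t$ is the $n$-th component of an element $w^i$ of the inverse limit. The endomorphisms
$$\theta^{w^i}_X=(c'\pi_i g t\otimes X)s$$
commute, by naturality, and their sum is $(c_n\otimes X)s=\mathrm{id}_X$. So they are not all nilpotent, and by (2.1) one of them is invertible. It factors through $E'_i\otimes X$. Hence $X\in\langle E'_i\rangle\subseteq I$.

Finally, such covers exist: take $A_0\otimes A_0^\vee\to\mathbf 1$. ∎

## 3. Support without finite generation

Let $\mathcal Z$ consist of the objects $A\in\mathcal T$ such that $A'\otimes X\in\langle X\rangle$ for every $X\in\mathcal T$ and every iterated left or right dual $A'$ of $A$, including $A$ itself. This is a thick subcategory, closed under duals and tensor products. It contains every object coming from the Drinfeld centre, in particular $\mathbf 1$. If $\mathcal C$ is braided, then $\mathcal Z=\mathcal T$.

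**Lemma 3.1.** *For $A\in\mathcal Z$ and $X\in\mathcal T$ we have $\langle A\rangle\cap\langle X\rangle=\langle A\otimes X\rangle$. If this ideal is zero, then $\operatorname{Hom}(\langle A\rangle,\langle X\rangle)=0$.*

*Proof.* The inclusion $\supseteq$ is clear. Apply Lemma 2.2 to $A$; the objects $J$ and $E_n$ lie in $\mathcal Z$. For $Y\in\langle X\rangle$ we have $A^\vee\otimes J^{\otimes i}\otimes Y\in\langle X\rangle$, and hence $E_n\otimes Y\in\langle A\otimes X\rangle$. Every map from an object of $\langle A\rangle$ to $Y$ factors through some $E_n\otimes Y$. This proves the second assertion. Applied to identity maps, it proves the first. ∎

Therefore $\Lambda=\{\langle A\rangle:A\in\mathcal Z\}$ is a bounded distributive lattice, with join $\langle A\oplus B\rangle$ and meet $\langle A\otimes B\rangle$. Let $\mathcal X$ be the set of prime ideals of this lattice. For $a\in\Lambda$ and $X\in\mathcal T$ put
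$$\operatorname{supp}a=\{\mathfrak q\in\mathcal X:a\notin\mathfrak q\},\qquad \sigma(X)=\bigcap_{a\in\Lambda,\ X\in a}\operatorname{supp}a .$$
The closed sets of $\mathcal X$ are the intersections of sets $\operatorname{supp}a$.

By Stone duality, $\mathcal X$ is spectral, and $\operatorname{supp}$ identifies $\Lambda$ with the lattice of closed sets having quasi-compact complement. We also use the prime ideal theorem: a lattice ideal disjoint from a filter lies in a prime ideal disjoint from that filter. For the filter $\{a:X\in a\}$ it gives
$$\sigma(X)\subseteq\operatorname{supp}b\iff X\in b\qquad(b\in\Lambda).\tag{3.1}$$
This proves **A(1)**.

**Proof of A(2).** By quasi-compactness there are $a_1,a_2\in\Lambda$ with disjoint supports and $Z_i\subseteq\operatorname{supp}a_i$. Then $a_1\cap a_2=0$, so $a_1\vee a_2=a_1\oplus a_2$ by Lemma 3.1. By (3.1), $X\cong X_1\oplus X_2$ in $\mathcal T$ with $X_i\in a_i$. We have $\sigma(X_i)\subseteq\sigma(X)\cap\operatorname{supp}a_i=Z_i$. Equality holds because the two supports have union $\sigma(X)$. Adjusting projective summands gives the decomposition in $\mathcal C$. ∎

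**Proof of A(3).** Necessity follows from (1) and (2). Conversely, let $Z=\operatorname{supp}\langle A\rangle$ be nonempty and connected, with $A\in\mathcal Z$. If $\langle A\rangle=I_1\oplus I_2$, then each $I_j$ is generated by a summand of $A$, so it belongs to $\Lambda$. Their supports partition $Z$, so one $I_j$ is zero. Proposition 2.3 now gives an indecomposable $E$ with $\langle E\rangle=\langle A\rangle$, and $\sigma(E)=Z$. ∎

Write $[X]$ for the thick two-sided ideal generated by $X$.

**Lemma 3.2.** *We have $[X]=\langle B\rangle$ for some $B$ coming from the Drinfeld centre. In particular $[X]\in\Lambda$.*

*Proof.* The forgetful functor from the centre has a left adjoint. The resulting monad is $\Theta(Y)=\int^{M}M^*\otimes Y\otimes M$; see [Sh]. Its unit splits at $\mathbf 1$, because $\mathbf 1$ comes from the centre. By Lemma 2.1, $X\in\langle B\rangle$ for $B=\Theta(X\otimes X^\vee)$. The ideal $\langle B\rangle$ is two-sided, since $B$ comes from the centre.

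The object $\Theta(Y)$ is the image of $\int^M M^*\boxtimes M\in\mathcal C\boxtimes\mathcal C$ under the exact functor $M\boxtimes N\mapsto M\otimes Y\otimes N$. So it has a finite filtration with factors $S\otimes Y\otimes S'$, where $S$ and $S'$ are simple. Hence $B\in[X]$. ∎

**Proof of A(4).** A point of the Balmer spectrum is a proper thick two-sided ideal $\mathcal P$ such that $I\otimes I'\subseteq\mathcal P$ implies $I\subseteq\mathcal P$ or $I'\subseteq\mathcal P$, for thick two-sided ideals $I,I'$. The Balmer support of $X$ is $\{\mathcal P:X\notin\mathcal P\}$.

For $\mathfrak q\in\mathcal X$ put $\pi(\mathfrak q)=\{Y:[Y]\in\mathfrak q\}$. This is a Balmer prime by Lemmas 3.1 and 3.2. The preimage under $\pi$ of the Balmer support of $X$ is $\operatorname{supp}[X]$. This set is closed, so $\pi$ is continuous, and it contains $\sigma(X)$.

Conversely, let $X\notin\mathcal P$. Take $a\in\Lambda$ containing $X$, and $Y_1,\dots,Y_r\notin\mathcal P$. Write $[Y_i]=\langle B_i\rangle$ as in Lemma 3.2. Then $a\cap[Y_1]\cap\dots\cap[Y_r]$ contains $B_1\otimes\cdots\otimes B_r\otimes X$. This object is not in $\mathcal P$, since $\mathcal P$ is prime and the $B_i$ come from the centre.

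These intersections therefore generate a filter disjoint from the lattice ideal $\{b\in\Lambda:b\subseteq\mathcal P\}$. The prime ideal theorem gives $\mathfrak q\in\sigma(X)$ with $\pi(\mathfrak q)=\mathcal P$.

If $\mathcal C$ is braided, every element of $\Lambda$ has the form $[Y]$. So $\pi$ is bijective and identifies the basic closed sets. ∎

## 4. Cohomological varieties

In this section $H^*(\mathcal C)$ is finitely generated. For closed $W\subseteq\operatorname{Proj}R$, the class $\mathcal T_W=\{X:V(X)\subseteq W\}$ is an ideal [BPW, Proposition 3.3]. Under Fg, $\mathcal T_\emptyset=0$ [BPW, Corollary 4.2].

For homogeneous $\zeta\in R$ of positive degree, let $L(\zeta)\to\mathbf 1$ be the fibre of $\zeta:\mathbf 1\to\Sigma^{|\zeta|}\mathbf 1$. It lies in $\mathcal Z$, and for $\zeta\ne0$ it is a shift of $L_\zeta$. Writing $Z(\zeta)$ for the zero set, [BPW, Theorem 5.2] gives
$$V(L(\zeta)\otimes X)\subseteq Z(\zeta)\cap V(X),\quad\text{with equality under Fg.}\tag{4.1}$$

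Write $W=Z(\zeta_1,\dots,\zeta_m)$. For $\mathbf n=(n_1,\dots,n_m)$ with $n_i\geq 1$, let
$$c_{\mathbf n}:L^{\mathbf n}=L(\zeta_1^{n_1})\otimes\cdots\otimes L(\zeta_m^{n_m})\to\mathbf 1$$
be the tensor product of the structure maps. Put $L_W=L^{(1,\dots,1)}$.

For $\mathfrak p\in\operatorname{Proj}R$, let $h(A)$ be the homogeneous localization at $\mathfrak p$ of $\bigoplus_i\operatorname{Hom}_{\mathcal T}(A,\Sigma^i\mathbf 1)$. This localization depends only on large degrees, so $h(\mathbf 1)=H^*(\mathcal C)_{\mathfrak p}$. Thus $h(A)$ is a Noetherian $R_{\mathfrak p}$-module whenever $A$ lies in the thick subcategory generated by $\mathbf 1$.

**Lemma 4.1.** *Each $A\in\mathcal T_W$ is covered by $c_{\mathbf n}$ once all $n_i$ are large. Moreover $\mathcal T_W=\langle L_W\rangle$ and $V(L_W)=W$.*

*Proof.* Each $\zeta_i$ lies in the radical of the annihilator of $\operatorname{Ext}^*(A,A)$. So $\zeta_i^{n_i}\otimes A=0$ for large $n_i$, and then $L(\zeta_i^{n_i})\to\mathbf 1$ covers $A$. A tensor product of covers of $A$ covers $A$.

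The octahedral axiom gives $L^{\mathbf n}\in\langle L_W\rangle$, and (4.1) gives $L_W\in\mathcal T_W$. Hence $\mathcal T_W=\langle L_W\rangle$.

If $\mathfrak p\in W$, then $m$ applications of Nakayama's lemma give $h(L_W)\neq0$. So $\mathfrak p\in V(L_W)$. ∎

**Proof of A(5).** The map $W\mapsto\mathcal T_W\in\Lambda$ preserves intersections and the extreme elements. It also preserves joins. Indeed, if $W'=Z(\eta_1,\dots,\eta_r)$, then the octahedral axiom and distributivity give
$$\mathcal T_{W\cup W'}=\bigcap_{i,j}\langle L(\zeta_i\eta_j)\rangle\subseteq\bigcap_{i,j}\big(\langle L(\zeta_i)\rangle\vee\langle L(\eta_j)\rangle\big)=\mathcal T_W\vee\mathcal T_{W'}.$$
Since $\operatorname{Proj}R$ is Noetherian and spectral, Stone duality gives a continuous map $\rho:\mathcal X\to\operatorname{Proj}R$ with $\rho^{-1}(W)=\operatorname{supp}\mathcal T_W$. Clearly $\rho(\sigma(X))\subseteq V(X)$.

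Let $\mathfrak p\in V(X)$. If $X\in a$ and $\mathfrak p\in W$, then $a\cap\mathcal T_W$ contains $L_W\otimes X$, whose variety contains $\mathfrak p$ by (4.1). So these intersections generate a filter disjoint from the lattice ideal generated by the $\mathcal T_{W'}$ with $\mathfrak p\notin W'$. The prime ideal theorem gives a point of $\sigma(X)$ over $\mathfrak p$. ∎

**Lemma 4.2.** *If $\mathcal T_W=I_1\oplus I_2$ and $A_j\in I_j$, then $V(A_1)\cap V(A_2)=\emptyset$.*

*Proof.* Fix $\mathfrak p$. We first prove a version of Grothendieck's pro-vanishing lemma for Koszul complexes:

$(*)$ *For each $\mathbf n$ there is a map $t:L^{\mathbf n}\to L^{\mathbf N}$ over $\mathbf 1$, for some $\mathbf N$, such that $t^*h(L^{\mathbf N})\subseteq c_{\mathbf n}^*h(\mathbf 1)$.*

For $N\ge n$, choose $t_1:L(\zeta^n)\to L(\zeta^N)$ completing $(\mathrm{id}_{\mathbf 1},\zeta^{N-n})$ to a morphism of triangles. Let $A$ lie in the thick subcategory generated by $\mathbf 1$. Up to degree shifts there are exact sequences
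$$h(A)\to h(L(\zeta^n)\otimes A)\to\ker\big(\zeta^n:h(A)\to h(A)\big).$$
On the right-hand terms, $t_1$ induces multiplication by $\pm\zeta^{N-n}$. This is zero for large $N$, because $h(A)$ is Noetherian. So the image of $(t_1\otimes A)^*$ lies in the image of $h(A)$.

Now $(*)$ follows by induction on $m$. First choose the map $t'$ for $\zeta_2,\dots,\zeta_m$. Then apply the preceding paragraph with $\zeta=\zeta_1$ and $A$ the target of $t'$, and take $t=t_1\otimes t'$.

Choose $\mathbf n$ so that $c_{\mathbf n}$ covers $A_1$ and $A_2$. Let $e$ be the natural projection onto the $I_1$-component. By $(*)$, the map $c_{\mathbf n}e=c_{\mathbf N}et$ lies in $c_{\mathbf n}^*h(\mathbf 1)$ after localization. Clearing denominators gives
$$s\,c_{\mathbf n}e=r\,c_{\mathbf n}\quad\text{in }\mathcal T,$$
where $r,s\in R$ are homogeneous of the same positive degree and $s\notin\mathfrak p$.

Tensor this equation with $A_j$ and compose with a section of $c_{\mathbf n}\otimes A_j$. That section lands in the $I_j$-component. We obtain
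$$(s-r)\otimes A_1=0,\qquad r\otimes A_2=0 .$$
One of $s-r$ and $r$ lies outside $\mathfrak p$, so $\mathfrak p\notin V(A_1)\cap V(A_2)$. ∎

**Proof of Theorem B.** The object $L_W$ has finitely many indecomposable summands. So $\mathcal T_W=\langle L_W\rangle$ is a finite direct sum of connected ideals $\langle A_j\rangle$, where $L_W=\bigoplus A_j$. By Lemmas 4.1 and 4.2, the closed sets $V(A_j)$ are disjoint and have union $W$. Since $W$ is connected, we may assume $V(A_1)=W$.

Take $A_0\in\langle A_1\rangle$ as in Proposition 2.3. For large $n$, the map $c_{(n,\dots,n)}$ covers $A_0$. By orthogonality, so does its restriction to the $\langle A_1\rangle$-component. That component therefore has an indecomposable summand $E$ with $\langle E\rangle=\langle A_1\rangle$, and $V(E)=W$. A shift of $E$ is a summand of $L_{\zeta_1^n}\otimes\cdots\otimes L_{\zeta_m^n}$.

Under Fg, connectedness is necessary by [BPW], or by A(2) and A(5). ∎

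## 5. Braided categories in characteristic zero

Let $\mathcal C$ be braided and satisfy Fg. If $\langle X\rangle=\mathcal T_W$, then $\langle X\otimes Y\rangle=\langle L_W\otimes Y\rangle$ by Lemma 3.1. So (4.1) gives
$$\langle X\rangle=\mathcal T_W\ \Longrightarrow\ V(X)=W\ \text{ and }\ V(X\otimes Y)=W\cap V(Y)\text{ for all }Y.\tag{5.1}$$

We use two published theorems.

**Relative formality** (Fresse–Willwacher [FW, Theorems D and D′]). The map $E_1\to E_3$ of unital rational chain operads is equivalent to the composite $\mathrm{As}\to\mathrm{Com}\to\mathrm{Pois}_3$. Consequently every rational $E_3$-algebra is equivalent, as an associative algebra, to a commutative differential graded algebra.

**Thick subcategory theorem** (Mathew [Ma, Theorem 1.4]). Let $D$ be a rational $E_\infty$-ring with $\pi_{\rm even}D$ Noetherian and $\pi_{\rm odd}D$ finite over it. Then thick subcategories of perfect $D$-modules are classified by specialization-closed sets of homogeneous primes of $\pi_{\rm even}D$, through Balmer's comparison map.

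In particular, each perfect $D$-module generates the same thick subcategory as a Koszul object. Hence two perfect modules whose homotopy groups have the same support generate the same thick subcategory.

**Proposition 5.1.** *Let $\operatorname{char}k=0$, and let $A$ lie in the thick subcategory $\mathcal U\subseteq D^b(\mathcal C)$ generated by $\mathbf 1$. Then the image of $A$ in $\mathcal T$ generates $\mathcal T_W$ for some closed set $W$.*

*Proof.* Bounded complexes form a braided monoidal category, and $\otimes$ preserves quasi-isomorphisms. So $D^b(\mathcal C)$ is an $E_2$-monoidal stable $\infty$-category, and $D=\operatorname{REnd}(\mathbf 1)$ is an $E_3$-ring [Lu, §§4.1.7, 4.8.5, 5.1.2]. It is rational, with cohomology $H^*(\mathcal C)$.

The functor $\operatorname{RHom}(\mathbf 1,-)$ identifies $\mathcal U$ with the perfect $D$-modules. That category, and the cohomology of its objects as $H^*(\mathcal C)$-modules, depend only on the associative structure of $D$. By relative formality, Mathew's theorem therefore applies. So the thick subcategory generated by $A$ is determined by the support of $\operatorname{Ext}^*(\mathbf 1,A)$ among the homogeneous primes of $R$.

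If $A=0$, take $W=\emptyset$. Otherwise this support is cut out by homogeneous elements $\zeta_1,\dots,\zeta_m$ of positive degree. Let $\widetilde L\in\mathcal U$ be the tensor product of their fibres in $D^b(\mathcal C)$. By the long exact sequences and Nakayama's lemma, $\operatorname{Ext}^*(\mathbf 1,\widetilde L)$ has the same support. Thus $A$ and $\widetilde L$ generate the same thick subcategory.

The exact monoidal functor $D^b(\mathcal C)\to\mathcal T$ sends $\widetilde L$ to $L_W$, where $W=Z(\zeta_1,\dots,\zeta_m)$. Lemma 4.1 finishes the proof. ∎

With (5.1), this proves **C(1)**.

## 6. Small quantum groups

Let $\mathfrak u=u_q(\mathfrak g)$ be Lusztig's small quantum group, generated by $E_i,F_i,K_i$ with $K_i^\ell=1$. Take $\ell$ as in Theorem C and larger than the Coxeter number. The category of $\mathfrak u$-modules is braided and satisfies Fg, and $R=\mathbb C[\mathcal N]$ [GK, MPSW].

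We reduce C(2) to Proposition 5.1 using a quantum substitute for the Chevalley–Eilenberg complex $\bigwedge^\bullet\mathfrak g\otimes M$.

**Proposition 6.1.** *For all but finitely many such $q$, there is a complex of $\mathfrak u$-modules*
$$\Theta(M):\quad 0\to\Theta_d(M)\to\cdots\to\Theta_1(M)\to\Theta_0(M)=M,$$
*functorial in the $\mathfrak u$-module $M$, such that:*

* *(a) $\Theta_j(M)$ is a summand of $V_j\otimes M$, for a finite-dimensional $\mathfrak u$-module $V_j$;*
* *(b) $\mathfrak u$ acts trivially on the homology of $\Theta(M)$;*
* *(c) the differential $\Theta_1(\mathbf 1)\to\mathbf 1$ is zero.*

*Proof.* We construct the complex at a generic parameter and then specialize finitely many matrix identities.

Let $P\supseteq Q$ be the weight and root lattices, and let $\omega_i$ be the fundamental weights. Let $U$ be the quantized enveloping algebra over $\mathbb K=\mathbb C(v)$, with generators $E_i,F_i,K_\lambda$ $(\lambda\in P)$ and counit $\varepsilon$. Its coproduct satisfies
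$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$
Let $\mathcal O\subseteq U$ be the subalgebra of elements that are locally finite for $\operatorname{ad}(a)x=\sum a_{(1)}xS(a_{(2)})$. We use complete reducibility of finite-dimensional type 1 modules, and three known facts:

* $\mathcal O=\bigoplus_{\lambda\text{ dominant}}\operatorname{ad}(U)K_{-2\lambda}$ [JL, Theorem 4.10];
* $\mathcal O$ is Noetherian (Joseph; see [VY, Theorem 2.113]);
* $U$ has finite global dimension [BG].

**Step 1: $U$ is flat over $\mathcal O$ on both sides.** The elements $K_{-2\lambda}$, for $\lambda$ dominant, are normal in $\mathcal O$. The elements $\operatorname{ad}(E_i)K_{-2\omega_i}$ and $\operatorname{ad}(F_i)K_{-2\omega_i}$ of $\mathcal O$ are nonzero multiples of
$$E_iK_{-2\omega_i}\quad\text{and}\quad F_iK_iK_{-2\omega_i}.\tag{6.1}$$
Let $U'$ be the subalgebra generated by $E_i$, $F_iK_i$ and all $K_{2\lambda}$. It is ad-stable, so it contains $\mathcal O$. By (6.1), it is the Ore localization of $\mathcal O$ at the $K_{-2\lambda}$. By the triangular decomposition, $U$ is free over $U'$ on either side, with basis $K_\mu$ for $\mu$ running over representatives of $P/2P$. This proves flatness.

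A finite projective resolution of the trivial right $U$-module $\mathbb K$ now shows that $\mathbb K$ has finite flat dimension over $\mathcal O$.

**Step 2: a finite equivariant resolution.** An *equivariant module* is a right $\mathcal O$-module $N$ with a locally finite type 1 action $*$ of $U$ such that
$$a*(nx)=\sum(a_{(1)}*n)\,\operatorname{ad}(a_{(2)})x .$$
For finite-dimensional type 1 $V$, the module $V\otimes\mathcal O$ is equivariant under the tensor product action.

If $N$ is finitely generated, it is generated by a finite-dimensional $U$-submodule $V$. This gives an equivariant surjection $V\otimes\mathcal O\to N$, whose kernel is again finitely generated. Starting from $\varepsilon:\mathcal O\to\mathbb K$, we obtain an exact equivariant sequence
$$0\to N\to V_{d-1}\otimes\mathcal O\to\cdots\to V_1\otimes\mathcal O\to\mathcal O\to\mathbb K\to0 .$$
By Step 1, for large $d$ the finitely generated module $N$ is flat, hence projective.

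Choose an equivariant surjection $V_d\otimes\mathcal O\to N$. For equivariant $N'$, the space $\operatorname{Hom}_{\mathcal O}(N,N')$ is a $U$-module under
$$(af)(n)=\sum a_{(1)}*f(S(a_{(2)})*n).$$
It embeds in $\operatorname{Hom}_{\mathbb K}(V_d,N')$, so it is semisimple. The surjection
$$\operatorname{Hom}_{\mathcal O}(N,V_d\otimes\mathcal O)\to\operatorname{Hom}_{\mathcal O}(N,N)$$
is therefore surjective on invariants. Lifting $\mathrm{id}_N$ shows that $N$ is an equivariant summand of $V_d\otimes\mathcal O$.

**Step 3: bimodules and homotopies.** Apply $-\otimes_{\mathcal O}U$, and put $\mathcal O^+=\mathcal O\cap\ker\varepsilon$. By flatness we get a finite resolution $(B_\bullet,\partial)$ of $U/\mathcal O^+U$ by projective right $U$-modules. Here $B_0=U$ and $B_j=e_j(V_j\otimes U)$, where $e_j$ is an idempotent and $e_j=1$ for $j<d$.

The maps $e_j$ and $\partial_j$ are right $U$-linear, and they commute with the action $a*(y\otimes x)=\sum a_{(1)}y\otimes\operatorname{ad}(a_{(2)})x$. Hence they commute with the left action
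$$a\cdot(y\otimes x)=\sum\big(a_{(1)}*(y\otimes x)\big)a_{(2)}=\sum a_{(1)}y\otimes a_{(2)}x .$$
So $B_\bullet$ is a complex of bimodules, and $\mathcal O^+U=\operatorname{im}\partial_1$ is a two-sided ideal. This ideal contains the elements (6.1) and $K_{-2\omega_i}-1$. It therefore contains the finite set
$$\Gamma=\{E_i,\ F_i,\ K_{2\omega_i}-1\}_i.$$

For $x\in\Gamma$, left multiplication by $x$ is an endomorphism of the projective resolution $B_\bullet$ that lifts the zero map. So it admits a right $U$-linear null-homotopy $h^x$.

**Step 4: specialization.** Each $V_j$ is a sum of simple modules. Choose bases of their Weyl module lattices. The matrices of the generators then have Laurent polynomial entries, and at $v=q$ they define $\mathfrak u$-modules, which we still call $V_j$.

Right $U$-linear maps between the modules $V_j\otimes U$ are matrices over $U$. For $a\in U$, let $a_j$ be the matrix of the left action of $a$ on $V_j\otimes U$. We have finitely many matrix identities:
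$$e_j^2=e_j,\qquad \partial_j=e_{j-1}\partial_je_j,\qquad \partial_{j-1}\partial_j=0,\qquad\varepsilon(\partial_1)=0,$$
$$e_jg_j=g_je_j,\qquad \partial_jg_j=g_{j-1}\partial_j\qquad(g=E_i,\ F_i,\ K_{\pm\omega_i}),$$
$$x_je_j=\partial_{j+1}h^x_j+h^x_{j-1}\partial_j\qquad(x\in\Gamma).$$

For a sufficiently divisible nonzero $f\in\mathbb C[v]$, let $U_f$ be the algebra over $\mathbb C[v^{\pm1},f^{-1}]$ with the same generators and relations as $U$. Then $U$ is the filtered colimit of the $U_f$. So all these matrices are defined, and all these identities hold, over a single $U_f$.

Suppose $f(q)\ne0$. Since $\ell$ is prime to $|P/Q|$, we have $P/\ell P\cong Q/\ell Q$, which defines $K_\lambda\in\mathfrak u$ for every $\lambda\in P$. Setting $v=q$ gives a homomorphism $U_f\to\mathfrak u$, compatible with the coproduct and counit on generators. The identities therefore hold over $\mathfrak u$.

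For a $\mathfrak u$-module $M$, the specialized matrices act on the spaces $V_j\otimes M$, and $g_j$ is the usual action of $g$ on the tensor product. Put $\Theta_j(M)=e_j(V_j\otimes M)$, with differential $\partial_j$. The first two lines of identities show that this is a functorial complex of $\mathfrak u$-modules satisfying (a) and (c).

The third line shows that $E_i$, $F_i$ and $K_{2\omega_i}-1$ annihilate its homology. Since $\ell$ is odd, the $2\omega_i$ generate $P/\ell P$. This proves (b). ∎

**Proof of C(2).** Choose $\ell_0$ larger than the Coxeter number and the orders of the finitely many excluded $q$. View $\Theta$ as a functor $\mathcal C\to D^b(\mathcal C)\to\mathcal T$. The inclusion of the degree zero term is a natural map $M\to\Theta(M)$, and by (c) it splits for $M=\mathbf 1$.

Given $X$, put $A=\Theta(X\otimes X^\vee)$. Lemma 2.1 gives $X\in\langle A\rangle$. Property (a) and the braiding give $A\in\langle X\rangle$. By (b), the complex $A$ lies in the thick subcategory of $D^b(\mathcal C)$ generated by $\mathbf 1$. Proposition 5.1 and (5.1) now give
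$$\langle X\rangle=\mathcal T_{V(X)}\quad\text{and}\quad V(X\otimes Y)=V(X)\cap V(Y)\qquad\text{for all }X,Y.$$

With Lemma 4.1, this shows that $W\mapsto\mathcal T_W$ is an isomorphism from the lattice of closed subsets of $\mathbb P(\mathcal N)$ onto $\Lambda$. So $\mathcal X\cong\mathbb P(\mathcal N)$, and this is the Balmer spectrum by A(4).

Every thick tensor ideal is the directed union of its principal subideals. Thick tensor ideals therefore correspond to lattice ideals of $\Lambda$, that is, to specialization-closed subsets of $\mathbb P(\mathcal N)$.

Finally, two modules generate the same ideal exactly when they have the same variety. So the last assertion follows from Theorem B. ∎
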